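\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[Katzman's formula for parameter test ideals]
{A short proof of Katzman's formula\\ for parameter test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katzman's formula for the parameter test ideal of a complete
Cohen--Macaulay local ring of prime characteristic. The proof obtains the Frobenius root of an
ideal as the annihilator of an explicit submodule of the injective hull of the residue field.
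This one step shows both that roots exist and what the iteration in Katzman's algorithm computes.

The residue field is arbitrary, and no Frobenius map is assumed to be injective. The same argument
gives the formula for weak parameter test ideals.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the notions from tight closure theory \cite{HH} that we need. Let $S$ be a Noetherian
local ring of prime characteristic $p$, and let $S^\circ$ be the complement of the union of its
minimal primes. For an ideal $\q$, write $\q^{[p^e]}$ for the ideal generated by the $p^e$th powers
of its elements. An element $a$ lies in the \emph{tight closure} $\q^*$ when some $c\in S^\circ$
satisfies $ca^{p^e}\in\q^{[p^e]}$ for all large $e$.

One would like a single multiplier that serves in every such test. Call $c\in S^\circ$ a
\emph{parameter test element} if $ca^{p^e}\in\q^{[p^e]}$ whenever $\q$ is generated by a system of
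parameters, $a\in\q^*$ and $e\geq0$. These elements generate the \emph{parameter test ideal} $\tau$.
It is the unit ideal exactly when all such $\q$ are tightly closed, that is, when $S$ is
$F$-rational.

Katzman showed that one parameter test element $c$ determines all the others. Suppose that $S=R/I$
is Cohen--Macaulay, with $R$ complete and regular, and that $S$ has a canonical ideal $J/I$. The
natural Frobenius map on the injective hull $E_S$ of the residue field is described by an element
$u\in R$. Assuming that this map is injective, Theorem 8.2 of \cite{K1} states that
\[
\tau=\bigl((cJ+I)^{\star u}:_RJ\bigr)S ,
\]
where $(-)^{\star u}$ is a computable operation on ideals, recalled in section \ref{sec:star}.

The proof in \cite{K1} has three supports. The first is a pair of mutually inverse functors
$\Delta,\Psi$ on categories of modules with Frobenius structure, built from Lemma 4.1 of \cite{L}.
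The second is the $\cap$-flatness of $R^{1/p}$, proved with Chevalley's theorem, which ensures that
Frobenius roots of ideals exist. The third is Sharp's theory of special ideals \cite{Sh}. Katzman
later removed the injectivity hypothesis by a study of graded annihilators \cite[Theorem 3.4]{K2}.
The shortest proof we know is that of Katzman, Murru, Velez and Zhang
\cite[Theorems 6.2 and 6.3]{KMVZ}, written in terms of a presentation of the canonical module. It
replaces the third support by Smith's description of $\tau$ as an annihilator in top local
cohomology \cite[Proposition 4.4]{Sm}, and it keeps the first two. For $F$-finite rings there is
also a version using the trace of Frobenius; see \cite{B+}.

Our aim is to prove the formula with none of the three. Let $\phi$ be the natural Frobenius map on
the injective hull $E$ of the residue field of $R$. We show that the Frobenius root of an ideal $A$
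is the annihilator of $\{z\in E\mid A\phi(z)=0\}$, without knowing beforehand that the root exists.
It follows that the $i$th step in the construction of $A^{\star u}$ imposes the single further
condition $A(u\phi)^iz=0$. For $A=cJ+I$ these conditions are the tight closure tests with
multiplier $c$, and the formula can be read off. The whole proof consists of Lemma \ref{lem},
Proposition \ref{prop} and Theorem \ref{main}. It uses only Matlis duality, the flatness of
Frobenius on $R$, and the direct limit description of top local cohomology.

Several ingredients have appeared before. The passage from parameter ideals to local cohomology is
the one used in \cite{Sm} and \cite{KMVZ}, and the description of Frobenius maps on $E_S$ is from
\cite[Chapter 3]{Bl}. The annihilator formula in Lemma \ref{lem} is a special case of
\cite[Theorem 2.4(b)]{K2}, and relatives of Proposition \ref{prop}(a) occur in
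\cite[Lemmas 3.6 and 3.7]{KZ}, where they are deduced from $\Delta$ and from the existence of roots.
The simplification offered here comes from reversing that order. We prove the lemma first and
directly, and it then does the work of both the functors and $\cap$-flatness.

\section{Frobenius maps on the injective hull}

\emph{From now on $(R,\m)$ is a complete regular local ring of characteristic $p$, and $E$ is the
injective hull of $R/\m$.}

For an ideal $A\subseteq R$ and a submodule $M\subseteq E$ put
\[
A^\perp=\{z\in E\mid Az=0\},\qquad M^\perp=\{r\in R\mid rM=0\}.
\]
By Matlis duality these are mutually inverse, inclusion-reversing bijections between the ideals of
$R$ and the submodules of $E$, and every endomorphism of $E$ is multiplication by an element of $R$
(see \cite[\S3.2]{BH}).

Let $F$ denote base change along the homomorphism $R\to R$, $r\mapsto r^p$. This functor commutes
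with direct limits, sends $R/A$ to $R/A^{[p]}$, and turns multiplication by $b$ into multiplication
by $b^p$. It is exact because $R$ is regular \cite[Theorem 2.1]{Ku}. An additive map
$\psi:M\to M$ with $\psi(rm)=r^p\psi(m)$ is called a \emph{Frobenius map}. Its \emph{linearization}
is the $R$-linear map $F(M)\to M$, $r\otimes m\mapsto r\psi(m)$.

For a system of parameters $y_1,\dots,y_n$ of $R$ we have
$E=\varinjlim_t R/(y_1^t,\dots,y_n^t)$, with transition maps given by $y_1\cdots y_n$. The natural
Frobenius map $\phi$ on $E$ takes the class of $r$ at stage $t$ to the class of $r^p$ at stage $pt$.
Applying $F$ to this system gives the cofinal subsystem formed by the stages $pt$. Hence the
linearization $\Phi:F(E)\to E$ of $\phi$ is an isomorphism.

\begin{lem}\label{lem}
For every ideal $B\subseteq R$, the map $\Phi$ restricts to an isomorphism
$F(B^\perp)\to(B^{[p]})^\perp$. Thus $\phi(B^\perp)$ generates $(B^{[p]})^\perp$, and for every
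ideal $A$,
\[
A\subseteq B^{[p]}\iff A\,\phi(B^\perp)=0 .
\]
\end{lem}

\begin{proof}
If $B=(b_1,\dots,b_k)$, then $B^\perp$ is the kernel of $(b_1,\dots,b_k):E\to E^k$. Since $F$ is
exact, $F(B^\perp)$ is the kernel of $(b_1^p,\dots,b_k^p):F(E)\to F(E)^k$, and $\Phi$ carries this
kernel onto $(B^{[p]})^\perp$. The last assertion follows by taking annihilators.
\end{proof}

\section{The $\star$-closure}\label{sec:star}

The following operations are those of \cite[\S5]{K1}. The first, the \emph{Frobenius root}, was
also introduced in \cite{BMS}.

\begin{defi}
Let $A\subseteq R$ be an ideal and let $u\in R$. We write $I_1(A)$ for the intersection of all
ideals $B$ with $A\subseteq B^{[p]}$. We write $A^{\star u}$ for the stable value of the ascending
chain
\[
A_0=A,\qquad A_{i+1}=A_i+I_1(uA_i).
\]
\end{defi}

\begin{prop}\label{prop}
Let $T$ be the Frobenius map $u\phi$ on $E$.
\begin{itemize}
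\item[(a)] $I_1(A)^\perp=\{z\in E\mid A\phi(z)=0\}$.
\item[(b)] $(A^{\star u})^\perp=\{z\in E\mid AT^ez=0\text{ for all }e\geq0\}$.
\end{itemize}
\end{prop}

\begin{proof}
The set $M=\{z\in E\mid A\phi(z)=0\}$ is a submodule of $E$. By Lemma \ref{lem}, for every
ideal $B$,
\[
A\subseteq B^{[p]}\iff B^\perp\subseteq M\iff M^\perp\subseteq B .
\]
So there is a smallest ideal $B$ with $A\subseteq B^{[p]}$, namely $M^\perp$. This proves (a).

Applied to $uA_i$, part (a) says that $z\in A_{i+1}^\perp$ if and only if both $z$ and $Tz$ lie in
$A_i^\perp$. By induction $A_i^\perp=\{z\mid AT^ez=0\text{ for }0\leq e\leq i\}$, which gives (b).
\end{proof}

\section{Top local cohomology and the data $J$ and $u$}\label{sec:data}

\emph{From now on $S=R/I$ is Cohen--Macaulay of dimension $d$, and the ideal $\omega\subseteq S$ is
a canonical module. We write $E_S=I^\perp$ and $H=\HH^d_\m(S)$.}

This section recalls the objects that appear in the formula. For the facts about local cohomology
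see \cite[\S3.5]{BH}.

For any system of parameters $\x=x_1,\dots,x_d$ of $S$ we have
$H=\varinjlim_t S/(x_1^t,\dots,x_d^t)$. The transition maps are injective because $\x$ is a regular
sequence. Let $[a;\x]\in H$ be the image of $a+(\x)$, and let $f$ be the Frobenius map on $H$
induced by the $p$th power map of $S$. Every element of $H$ has the form $[a;\x]$ for some $a$ and
$\x$, and
\begin{equation}\label{eq:H}
[a;\x]=0\iff a\in(\x),\qquad
f^e[a;\x]=[a^{p^e};x_1^{p^e},\dots,x_d^{p^e}].
\end{equation}

Identify $\HH^d_\m(\omega)$ with $E_S$. The faithful ideal $\omega$ contains a nonzerodivisor, so
$\HH^d_\m(S/\omega)=0$ and the inclusion $\omega\subseteq S$ induces a surjection $\pi:E_S\to H$.
The $p$th power map of $S$ preserves $\omega$, so it induces a Frobenius map $T$ on $E_S$ with
$\pi T=f\pi$. Define the ideal $J\supseteq I$ by
\[
\ker\pi=J^\perp .
\]
By Lemma \ref{lem}, the linearization of $T$ can be viewed as a linear map
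$(I^{[p]})^\perp\to I^\perp$ that sends $\phi(z)$ to $Tz$. It extends to an endomorphism of the
injective module $E$, so it is multiplication by some $u\in R$. Thus
\[
T=u\phi\quad\text{on }E_S .
\]

These are the $J$ and $u$ of \cite[\S7]{K1}: the Matlis dual of $\pi$ is the inclusion
$J/I\subseteq R/I$, and the dual of the linearization of $T$ is
$R/I\xrightarrow{u}R/I^{[p]}$. The identifications fix $u$ only up to a unit factor and a summand
in $I^{[p]}$. By Proposition \ref{prop}(b), such changes do not affect $A^{\star u}$ when
$A\supseteq I$.

\section{The computation of parameter test ideals}

We can now prove Theorem 8.2 of \cite{K1}, without its assumption that $T$ is injective on $E_S$.

\begin{thm}\label{main}
Suppose that the image of $c\in R$ in $S$ is a parameter test element, and put
$L=(cJ+I)^{\star u}$. Then the parameter test ideal of $S$ is $\tau=(L:_RJ)S$.
\end{thm}

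\begin{proof}
Since $E_S=I^\perp$ is stable under $T$, Proposition \ref{prop}(b) gives
\[
L^\perp=\{z\in E_S\mid cJT^ez=0\text{ for all }e\geq0\}.
\]
In particular $T(L^\perp)\subseteq L^\perp$.

Consider triples $(z,a,\x)$ with $z\in E_S$ and $\pi(z)=[a;\x]$. Every $z\in E_S$ occurs in such a
triple. So does every pair $(a,\x)$, because $\pi$ is onto. For $b\in R$ and $e\geq0$ we have
$\pi(bT^ez)=bf^e[a;\x]$. Since $\ker\pi=J^\perp$, it follows from \eqref{eq:H} that
\begin{equation}\label{eq:test}
ba^{p^e}\in(\x)^{[p^e]}\iff bJT^ez=0 .
\end{equation}
Taking $b=c$ and letting $e$ vary, we find that
\begin{equation}\label{eq:tc}
a\in(\x)^*\iff z\in L^\perp .
\end{equation}
Now let $b\in R$ have its image in $S^\circ$. By \eqref{eq:test} and \eqref{eq:tc},
\begin{align*}
b\text{ is a parameter test element}
&\iff bJ\,T^e(L^\perp)=0\text{ for all }e\geq0\\
&\iff bJ\,L^\perp=0\\
&\iff bJ\subseteq L .
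\end{align*}
The parameter test elements are therefore the elements of $\mathfrak b=(L:_RJ)S$ that avoid the
minimal primes $P_1,\dots,P_r$ of $S$. Hence
$\tau\subseteq\mathfrak b\subseteq\tau\cup P_1\cup\dots\cup P_r$. The image of $c$ lies in
$\mathfrak b$ and in no $P_i$, so prime avoidance gives $\mathfrak b=\tau$.
\end{proof}

Using \eqref{eq:test} with $e=0$ only, the same argument shows that
$(L:_RJ)S=\bigcap_\x\bigl((\x):(\x)^*\bigr)$, which is the other common definition of $\tau$.

Given one parameter test element $c$, the theorem justifies Katzman's procedure:
\begin{enumerate}
\item Find $J$ and $u$, for instance from Proposition \ref{prop:u} below.
\item Starting from $A=cJ+I$, replace $A$ by $A+I_1(uA)$ until it stops growing, and call the
result $L$.
\item Return $(L:_RJ)S$.
\end{enumerate}

\section{Applications and examples}

Nothing in this section is needed for Theorem \ref{main}. We first recover
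\cite[Theorem 3.4]{K2}. The \emph{$p^k$-weak parameter test ideal} is defined like $\tau$, with
``$e\geq0$'' replaced by ``$e\geq k$''. Put $\nu_k=(p^k-1)/(p-1)$, so that $T^k=u^{\nu_k}\phi^k$.

\begin{cor}
With $c$ and $L$ as in Theorem \ref{main}, the $p^k$-weak parameter test ideal of $S$ is
$(L^{[p^k]}:_Ru^{\nu_k}J)S$.
\end{cor}

\begin{proof}
Let $b\in R$ have its image in $S^\circ$. By \eqref{eq:test}, \eqref{eq:tc} and the $T$-stability of
$L^\perp$, the element $b$ passes the tests for all $e\geq k$ if and only if
$bu^{\nu_k}J\phi^k(L^\perp)=0$. By Lemma \ref{lem} and induction, $\phi^k(L^\perp)$ generates
$(L^{[p^k]})^\perp$. So the condition reads $bu^{\nu_k}J\subseteq L^{[p^k]}$. It holds for $b=c$,
and prime avoidance finishes the proof as before.
\end{proof}

The lemma also confirms the recipe for $J$ and $u$ given in \cite[\S7]{K1}. Here we use local
duality, and the fact that every Frobenius map on $H$ equals $sf$ for some $s\in S$
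\cite[Example 3.7]{LS}.

\begin{prop}\label{prop:u}
The ideal $J$ is the preimage of $\omega$ in $R$, and $u$ generates the module
\[
\bigl((I^{[p]}:_RI)\cap(J^{[p]}:_RJ)\bigr)/I^{[p]} .
\]
Any other generator may be used in place of $u$.
\end{prop}

\begin{proof}
By local duality the dual of $\pi$ is the restriction map
$\Hom_S(S,\omega)\to\Hom_S(\omega,\omega)=S$, whose image is $\omega$. So $J/I=\omega$.

By Lemma \ref{lem}, an element $v$ lies in both colon ideals exactly when $v\phi$ preserves both
$E_S$ and $\ker\pi$. This holds for $v=u$. For any such $v$, the map that $v\phi$ induces on $H$ is
$sf$ for some $s\in R$. Then $(v-su)J\phi(E_S)=0$, that is, $(v-su)J\subseteq I^{[p]}$. Choose
$w\in J$ that is a nonzerodivisor on $R/I$. As $F$ is exact, $w^p$ is a nonzerodivisor on
$R/I^{[p]}$, and so $v-su\in I^{[p]}$. Finally, two generators of a cyclic module over a local ring
differ by a unit factor.
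\end{proof}

We end with an example in which $T$ is not injective. Let $\mathbb K$ be any field of
characteristic $2$, let $R=\mathbb K[\![X,Y]\!]$, and let $I=(Y^2+X^3)$, so that
$S=\mathbb K[\![t^2,t^3]\!]$. Take $\omega=S$. Then $J=R$ and $u=Y^2+X^3$. Since $u\in\m^{[2]}$, the
map $T$ kills the socle $\m^\perp$.

If $x$ is a parameter and $a\in(x)^*$, comparing orders in $t$ gives $a\in x\mathbb K[\![t]\!]$.
As $t^2\mathbb K[\![t]\!]\subseteq S$, we may take $c=X$, and then $A_0=(X,Y^2)$. The element
$uX=XY^2+X^4$ is not in $A_0^{[2]}=(X^2,Y^4)$, so $A_1\neq A_0$. On the other hand every $A_i$ lies
in $\m$, again because $u\in\m^{[2]}$. Since $\m/A_0$ has length one, $L=\m$, and $\tau$ is the
conductor $(t^2,t^3)$.

\end{document}
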